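\documentclass[12pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\mc}{\mathbb{C}}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\dbar}{\bar\partial}

\begin{document}

\title[A short proof of curvature strict positivity]
{A short proof of the curvature strict positivity of direct images for strictly pseudoconvex families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deng, Hu and Qin proved that the direct image bundles of a strictly pseudoconvex family of bounded circular or Reinhardt domains are strictly Nakano positive for every invariant plurisubharmonic weight. We give a short proof under their original $C^2$ hypotheses. The family $\{\rho<0\}$ is compared with the larger family $\{\rho<\epsilon|t|^2\}$, which is still pseudoconvex. The curvature of the larger family is semi-positive, and at $t=0$ the two curvatures differ by a positive boundary integral. The only non-elementary result used is H\"ormander's $L^2$-estimate for the scalar $\dbar$-equation.
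\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider bounded pseudoconvex domains $U\subset\mc^n$ and $D\subset\mc^m$, and a function $\varphi(t,z)$ that is smooth and plurisubharmonic near the closure of $U\times D$. Write $\varphi_t=\varphi(t,\cdot)$, and $d\lambda$ for Lebesgue measure. The square integrable holomorphic functions on $D$ form the fiber of a trivial bundle $E$ over $U$, which carries the metric
$$h_t(f,f')=\int_D f\overline{f'}e^{-\varphi_t}d\lambda_z .$$
Berndtsson determined the sign of its curvature.

\begin{thm}[{\cite[Theorem 1.1]{Ber09}}]\label{thm:Ber}
The bundle $(E,h)$ is Nakano semi-positive. For strictly plurisubharmonic $\varphi$ it is strictly Nakano positive.
\end{thm}

Deng, Hu and Qin \cite{DHQ} showed that, when the fibers are allowed to move, the boundary of the total space can supply the strict positivity in place of the weight. The purpose of this note is to give a short proof of their result. We begin with their terminology. For $\Omega\subset\mc^n\times\mc^m$, put $\Omega_t=\{z\mid (t,z)\in\Omega\}$.

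\begin{defn}
Let $U\subset\mc^n$ be a domain.
\begin{itemize}
\item[(1)] A domain $\Omega\subset U\times\mc^m$ is a \emph{family of bounded domains} over $U$ if $\Omega_t$ is nonempty and bounded for each $t\in U$.
\item[(2)] The family has \emph{$C^2$ boundary} if $\Omega=\{\rho<0\}$, where $\rho$ is $C^2$ near the closure $\overline\Omega$ of $\Omega$ in $U\times\mc^m$ and $d_z\rho(t,\cdot)\neq0$ on each $\partial\Omega_t$. We call $\rho$ a \emph{defining function}.
\item[(3)] The family is \emph{strictly pseudoconvex} if $\rho$ can be chosen strictly plurisubharmonic near $\overline\Omega$.
\end{itemize}
\end{defn}

A domain (a connected open set) in $\mc^m$ is \emph{circular} if it is stable under scalar multiplication by $S^1$, and \emph{Reinhardt} if it is stable under coordinatewise multiplication by $T^m=(S^1)^m$. These groups act on $\mc^n\times\mc^m$ through the variable $z$.

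\begin{thm}[{\cite[Theorem 1.2]{DHQ}}]\label{thm:circular}
Suppose that $\Omega$ is a strictly pseudoconvex family of bounded domains over $U$, that each fiber is a circular domain containing $0$, and that $\varphi$ is $C^2$, plurisubharmonic and $S^1$-invariant near $\overline\Omega$. For $k\geq0$, let $E^k$ be the trivial bundle over $U$ whose fiber consists of the homogeneous polynomials of degree $k$ on $\mc^m$. Then the metric
\begin{equation}\label{eq:h}
h_t(f,f')=\int_{\Omega_t}f\overline{f'}e^{-\varphi_t}d\lambda_z
\end{equation}
on $E^k$ is strictly Nakano positive.
\end{thm}

\begin{thm}[{\cite[Theorem 1.3]{DHQ}}]\label{thm:Reinhardt}
Suppose that $\Omega$ is a strictly pseudoconvex family of bounded domains over $U$, that each fiber is a Reinhardt domain, and that $\varphi$ is $C^2$, plurisubharmonic and $T^m$-invariant near $\overline\Omega$. Then, for every multi-index $k\in\mathbb Z_{\geq0}^m$, the function
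$$\psi(t)=-\ln\int_{\Omega_t}|z^k|^2e^{-\varphi_t}d\lambda_z$$
is strictly plurisubharmonic on $U$.
\end{thm}

Two approaches to these theorems are known. In \cite{DHQ}, the family is placed in a product and imitated there by a sequence of weights that blow up outside $\Omega$. Berndtsson's curvature estimate for bundles of infinite rank and an analysis of a thin layer around $\partial\Omega_t$ give a lower bound that is uniform along the sequence. This bound is carried to the limit by the $L^2$-estimate for vector bundles and its converse, due to Deng, Ning, Wang and Zhou \cite{DNWZ}. The method is extended to vector bundle coefficients in \cite{DHJQ}. The second approach computes the curvature of the whole field of Bergman spaces by means of horizontal lifts. It is due to Wang \cite{Wang} for smooth boundaries, and Qin \cite{Qin} developed it to obtain strict positivity for $C^4$ boundaries, with no symmetry assumption. Their formulas contain a boundary integral of the same type as our lower bound \eqref{eq:main}.

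The proof below needs no approximating metrics, no bundles of infinite rank and no horizontal lifts, and it quotes neither Theorem \ref{thm:Ber} nor the converse theorem of \cite{DNWZ}. It also verifies that $h$ is of class $C^2$. With a small change it covers the case where the strictness comes from the weight.

\begin{thm}\label{thm:weight}
In Theorems \ref{thm:circular} and \ref{thm:Reinhardt}, replace the strict pseudoconvexity of $\Omega$ by the assumption that $\Omega$ has $C^2$ boundary and either is pseudoconvex or has a plurisubharmonic defining function. Then the conclusions hold at every $t_0\in U$ such that the complex Hessian of $\varphi$ is positive definite at some point of $\{t_0\}\times\Omega_{t_0}$.
\end{thm}

This contains \cite[Theorems 1.10 and 1.11]{DHQ}. For $C^2$ boundaries, it answers the question raised there of whether pseudoconvexity can replace the plurisubharmonic defining function.

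The main idea of the proof is as follows. Since $\rho$ is strictly plurisubharmonic, the family $\{\rho<\epsilon|t|^2\}$ is pseudoconvex near $t=0$ for small $\epsilon>0$. Its metric $g$ is therefore Nakano semi-positive. The fibers have gained a shell of thickness about $\epsilon|t|^2/|\nabla_z\rho|$, so $g_t=h_t+\epsilon|t|^2\beta+o(|t|^2)$, where $\beta$ is a positive integral over $\partial\Omega_0$. Hence the curvature of $h$ at $0$ exceeds that of $g$ by exactly $\epsilon\beta$.

Subtracting $\epsilon|t|^2$ from a weight is a familiar way to gain strictness. The point here is to subtract it from the defining function, which we have not seen done for this problem. The semi-positivity step is known in substance \cite{Ber09,DZZ,DHJ}, and we prove it in full. That proof is a condensed form of the localization argument of \cite{DNW,DNWZ}, combined with the invariance of the minimal solution of $\dbar$ as in \cite{Ber98,DHJ}.

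The note is organized as follows. \S\ref{sec:prelim} contains preliminaries, and \S\ref{sec:semi} the semi-positivity. Theorems \ref{thm:circular} and \ref{thm:Reinhardt} are proved together in \S\ref{sec:main}. Theorem \ref{thm:weight}, which is not needed for them, is proved in \S\ref{sec:weight}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Curvature of Hermitian holomorphic vector bundles}

Let $V$ be a finite dimensional complex vector space, and $g$ a $C^2$ Hermitian metric on $B\times V$, where $B\subset\mc^n$ is a ball centered at $0$. Write $\partial_j=\partial/\partial t_j$ and $\dbar_j=\partial/\partial\bar t_j$. The Chern connection and its curvature are defined by
$$\partial_j\,g(a,a')=g(D_ja,a')+g(a,\dbar_ja'),\qquad \Theta_{jl}=[D_j,\dbar_l].$$
For $u=(u_1,\dots,u_n)\in V^n$, regarded as a tuple of constant sections, differentiating $g(u_j,u_l)$ twice gives
\begin{equation}\label{eq:curv}
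\Theta^g_t(u):=\sum_{j,l}g_t(\Theta_{jl}u_j,u_l)=\Big|\sum_jD_ju_j\Big|^2_{g_t}-\sum_{j,l}\partial_j\dbar_l\,g_t(u_j,u_l).
\end{equation}
The metric is \emph{Nakano semi-positive} (resp.\ \emph{strictly Nakano positive}) at $t$ if $\Theta^g_t(u)\geq0$ (resp.\ $>0$) for all $u\neq0$.

\begin{lem}\label{lem:compare}
If two $C^2$ metrics satisfy $g_t=h_t+|t|^2\beta+o(|t|^2)$ for a Hermitian form $\beta$ on $V$, then
$$\Theta^h_0(u)=\Theta^g_0(u)+\sum_j\beta(u_j,u_j).$$
\end{lem}

\begin{proof}
At $0$ the metrics agree to first order, so their connections agree, while $\partial_j\dbar_l(g-h)=\delta_{jl}\beta$. Now use \eqref{eq:curv}.
\end{proof}

\subsection{The $L^2$-estimate of $\dbar$}

\begin{lem}[{\cite[Theorem 2.2.1$'$]{Hor}; see also \cite[Lemma 1.6.4]{Ber95}}]\label{lem:Hor}
Let $\varphi$ be plurisubharmonic on a pseudoconvex open set $G\subset\mc^d$, and put $\Phi=\varphi+\sum c_i|\zeta_i|^2$ with constants $c_i>0$. For every smooth $\dbar$-closed form $f=\sum f_i\,d\bar\zeta_i$ on $G$, the equation $\dbar w=f$ has a solution with
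$$\int_G|w|^2e^{-\Phi}d\lambda\leq\int_G\sum_i\frac{|f_i|^2}{c_i}\,e^{-\Phi}d\lambda,$$
whenever the right side is finite.
\end{lem}

H\"ormander's statement gives the case $c_i=1$, and the general case follows by rescaling the coordinates.

\subsection{Equivariant holomorphic functions}

From now on we are in one of two cases.
\begin{itemize}
\item \emph{Circular case:} $T=S^1$, and $V$ is the space of homogeneous polynomials of degree $k$. A domain in $\mc^m$ is \emph{admissible} if it is circular and contains $0$.
\item \emph{Reinhardt case:} $T=T^m$, and $V=\mc z^k$ for a multi-index $k$. A domain in $\mc^m$ is \emph{admissible} if it is Reinhardt.
\end{itemize}

\begin{lem}\label{lem:equiv}
A holomorphic function $f$ on an admissible domain belongs to $V$ if and only if $f(\alpha z)=\alpha^kf(z)$ for all $\alpha\in T$.
\end{lem}

\begin{proof}
Necessity is clear. For sufficiency in the circular case, the Taylor series of $f$ at $0$ has only terms of degree $k$. In the Reinhardt case, differentiation in $\alpha$ gives $z_i\,\partial f/\partial z_i=k_if$, so $f/z^k$ is constant on a small ball away from the coordinate hyperplanes. In both cases the identity theorem finishes the proof.
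\end{proof}

\subsection{Integrals over sublevel sets}

Let $\Omega$ be a family of bounded domains over $U\ni0$, with connected fibers and a $C^2$ defining function $\rho$. Let $W$ be the set of points within a small distance of $\Omega_0$, and put
$$\Omega_{t,s}=\{z\in W\mid\rho(t,z)<s\}.$$

\begin{lem}\label{lem:level}
For every sufficiently thin $W$ there is $\eta>0$ such that the following hold for every sufficiently small ball $B$ centered at $0$.
\begin{itemize}
\item[(i)] $\rho>\eta$ on $\overline B\times\partial W$, and $\Omega_{t,0}=\Omega_t$ for $t\in B$.
\item[(ii)] $\Omega_{t,s}$ is connected for $t\in B$ and $0\leq s<\eta$.
\item[(iii)] If $\Psi$ is $C^2$ near $\overline B\times\overline W$, then $I(t,s)=\int_{\Omega_{t,s}}\Psi(t,z)\,d\lambda_z$ is $C^2$ on $B\times(-\eta,\eta)$, and
$$\frac{\partial I}{\partial s}(0,0)=\int_{\partial\Omega_0}\Psi(0,z)\frac{dS}{|\nabla_z\rho|},$$
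where $dS$ is surface measure and $\nabla_z$ is the real gradient.
\end{itemize}
\end{lem}

\begin{proof}
For thin $W$, the function $\rho(0,\cdot)$ has no critical point in $\overline W\setminus\Omega_0$. It is then positive on $\partial W$, since a zero there would be a local minimum. By compactness we can choose $\eta$ and $B$ so that, for $t\in\overline B$, we have $\rho(t,\cdot)>\eta$ on $\partial W$ and $\rho(t,\cdot)<-\eta$ at every critical point of $\rho(t,\cdot)$ in $\overline W$.

For small $t$, the connected set $\Omega_t$ meets $W$ and misses $\partial W$, so it lies in $W$. This proves (i). Each component of $\Omega_{t,s}$ contains a local minimum of $\rho(t,\cdot)$, and hence meets $\Omega_t$. For $s\geq0$ the connected set $\Omega_t$ lies in $\Omega_{t,s}$, and (ii) follows.

For (iii), work near a fixed $(t,s)$. A partition of unity in $z$ lets us assume that $\Psi$ is supported in a small box. Boxes that miss the level set $\{\rho(t,\cdot)=s\}$ contribute $C^2$ functions independent of $s$. In the other boxes, the implicit function theorem gives $\Omega_{t,s}=\{x_1<\xi(t,s,x')\}$ in suitable orthonormal real coordinates $(x_1,x')$, with $\xi\in C^2$. Thus
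$$I(t,s)=\int dx'\int_{-\infty}^{\xi(t,s,x')}\Psi(t,x_1,x')\,dx_1$$
is $C^2$. The formula follows from $\partial\xi/\partial s=1/\rho_{x_1}$ and $dx'/\rho_{x_1}=dS/|\nabla_z\rho|$.
\end{proof}

\section{Semi-positivity for pseudoconvex families}\label{sec:semi}

\begin{lem}\label{lem:semi}
Let $B\subset\mc^n$ be a ball centered at $0$, and $G\subset B\times\mc^m$ a bounded pseudoconvex open set whose fibers $G_t$, $t\in B$, are admissible domains. Let $\varphi$ be a bounded, $T$-invariant, $C^2$ plurisubharmonic function on $G$. If the metric
$$g_t(f,f')=\int_{G_t}f\overline{f'}e^{-\varphi_t}d\lambda_z$$
on $B\times V$ is $C^2$, then it is Nakano semi-positive at $0$.
\end{lem}

\begin{proof}
Fix $u\in V^n$ and $N\geq1$. Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(G,e^{-\varphi-N|t|^2})$. Maps $a,a':B\to V$ are functions on $G$, and for them
$$\langle a,a'\rangle=\int_Bg_t(a,a')e^{-N|t|^2}d\lambda_t.$$

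\emph{Step 1. There is a smooth map $w:B\to V$ with}
\begin{equation}\label{eq:w}
\dbar_jw=u_j,\qquad N\|w\|^2\leq\sum_j\|u_j\|^2.
\end{equation}
Put $F=\sum\bar t_ju_j(z)$ and $w=F-PF$, where $P$ is the orthogonal projection onto the holomorphic functions on $G$. Then $w$ is the solution of least norm of $\dbar w=\sum u_j\,d\bar t_j$. Lemma \ref{lem:Hor} with $\Phi=\varphi+N|t|^2+\tau|z|^2$ gives $N\|w\|^2\leq e^{\tau R^2}\sum\|u_j\|^2$, where $R=\sup_G|z|$. Letting $\tau\to0$ yields the inequality in \eqref{eq:w}.

The group $T$ acts unitarily and preserves holomorphic functions, so it commutes with $P$. Hence $PF(t,\alpha z)=\alpha^kPF(t,z)$, and $PF(t,\cdot)\in V$ by Lemma \ref{lem:equiv}. The coefficients of this polynomial are holomorphic in $t$, because locally they are fixed linear combinations of its values at finitely many points $z$. So $w$ is a smooth map into $V$.

\emph{Step 2. Expanding a square.} The operators $D^N_j=D_j-N\bar t_j$ satisfy
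$$\langle D^N_ja,a'\rangle=-\langle a,\dbar_ja'\rangle,\qquad [D^N_j,\dbar_l]=\Theta_{jl}+N\delta_{jl},$$
the first identity for $C^1$ maps one of which has compact support. Fix a real $\chi\in C_c^\infty(B)$, independent of $N$, with $\chi=1$ for $|t|\leq r_0$, where $r_0>0$. Put $v=\sum_jD^N_j(\chi u_j)$. Integration by parts gives $\langle v,w\rangle=-\sum_j\langle\chi u_j,u_j\rangle$ and
\begin{align*}
\|v\|^2&=-\sum_{j,l}\langle\dbar_lD^N_j(\chi u_j),\chi u_l\rangle\\
&=\int_B\chi^2\,\Theta^g_t(u)e^{-N|t|^2}d\lambda_t+N\sum_j\|\chi u_j\|^2+\sum_{j,l}\langle(\dbar_l\chi)u_j,(\dbar_j\chi)u_l\rangle.
\end{align*}
Together with \eqref{eq:w}, these identities show that
$$0\leq\|Nw+v\|^2\leq\int_B\chi^2\,\Theta^g_t(u)e^{-N|t|^2}d\lambda_t+N\sum_j\|(1-\chi)u_j\|^2+\sum_{j,l}\langle(\dbar_l\chi)u_j,(\dbar_j\chi)u_l\rangle.$$
The last two sums involve only $|t|\geq r_0$, and $g$ is bounded, so they contribute $O(Ne^{-Nr_0^2})$. Multiply by $(N/\pi)^n$ and let $N\to\infty$. The Gaussian concentrates at $0$, and we obtain $\Theta^g_0(u)\geq0$.
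\end{proof}

\section{The proof of Theorems \ref{thm:circular} and \ref{thm:Reinhardt}}\label{sec:main}

Let $\Omega$ and $\varphi$ be as in either theorem, and let $h$ be the metric \eqref{eq:h} on $U\times V$. In the Reinhardt case $h(z^k,z^k)=e^{-\psi}$ and $\Theta_{jl}=\partial_j\dbar_l\psi$. So both theorems say that $h$ is strictly Nakano positive.

We may take the strictly plurisubharmonic defining function $\rho$ to be $T$-invariant. Indeed, averaging over $T$ on an invariant neighborhood of $\overline\Omega$ preserves the set $\{\rho<0\}$, strict plurisubharmonicity, and the positivity of the outward normal derivative on each $\partial\Omega_t$. Given $t_0\in U$, compactness provides $\epsilon>0$ such that $\rho-\epsilon|t|^2$ is plurisubharmonic near $\{t_0\}\times\overline{\Omega_{t_0}}$.

\begin{thm}[=Theorems \ref{thm:circular} and \ref{thm:Reinhardt}, with a lower bound]
The metric $h$ is $C^2$. For $\rho$, $t_0$ and $\epsilon$ as above, and every nonzero $u\in V^n$,
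\begin{equation}\label{eq:main}
\Theta^h_{t_0}(u)\geq\epsilon\sum_j\int_{\partial\Omega_{t_0}}|u_j|^2e^{-\varphi_{t_0}}\frac{dS}{|\nabla_z\rho|}>0.
\end{equation}
\end{thm}

\begin{proof}
A translation changes $|t|^2$ by a pluriharmonic function, so we may assume $t_0=0$. Take $W$, $\eta$ and $B=\{|t|<r\}$ as in Lemma \ref{lem:level}, so small that $\varphi$ and $\rho-\epsilon|t|^2$ are plurisubharmonic near $\overline B\times\overline W$ and $\epsilon r^2<\eta$. Set
$$G=\{(t,z)\in B\times W\mid\rho(t,z)<\epsilon|t|^2\}.$$
This set is pseudoconvex, since by Lemma \ref{lem:level}(i) the plurisubharmonic function
\begin{equation}\label{eq:exh}
-\ln(\epsilon|t|^2-\rho)-\ln(r^2-|t|^2)
\end{equation}
exhausts it. Its fibers $G_t=\Omega_{t,\epsilon|t|^2}$ are $T$-invariant, contain $\Omega_t$, and are connected by Lemma \ref{lem:level}(ii). Thus they are admissible.

By Lemma \ref{lem:level}(iii), the Hermitian forms
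$$H_{t,s}(f,f')=\int_{\Omega_{t,s}}f\overline{f'}e^{-\varphi_t}d\lambda_z$$
on $V$ are $C^2$ in $(t,s)$. Hence $h_t=H_{t,0}$ and the metric $g_t=H_{t,\epsilon|t|^2}$ of $G$ are both $C^2$, and
$$g_t=h_t+\epsilon|t|^2\beta+o(|t|^2),\qquad\beta(f,f')=\int_{\partial\Omega_0}f\overline{f'}e^{-\varphi_0}\frac{dS}{|\nabla_z\rho|}.$$
Lemmas \ref{lem:compare} and \ref{lem:semi} now give
$$\Theta^h_0(u)=\Theta^g_0(u)+\epsilon\sum_j\beta(u_j,u_j)\geq\epsilon\sum_j\beta(u_j,u_j).$$
The last sum is positive, because by the maximum principle a nonzero polynomial cannot vanish on all of $\partial\Omega_0$.
\end{proof}

\begin{rem}
The bound \eqref{eq:main} is sharp. For $\rho=|t|^2+|z|^2-1$, $\varphi=0$, $t_0=0$ and $\epsilon=1$, the set $G$ is a product. Then $g$ is constant and equality holds.
\end{rem}

\begin{rem}
As noted in \cite{DHQ}, Theorem \ref{thm:Reinhardt} allows negative exponents when the fibers avoid the coordinate hyperplanes. The proof above covers this case. At a point of $\partial\Omega_0$ with $z_i=0$, symmetry would force the inward normal to stay in $\{z_i=0\}$, which is impossible. So $\overline W$ can be chosen disjoint from the hyperplanes, and nothing else changes.
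\end{rem}

\section{The proof of Theorem \ref{thm:weight}}\label{sec:weight}

This time we keep the domain and perturb the weight. Assume $t_0=0$, take $B$ as in Lemma \ref{lem:level}, and put $G=\Omega\cap(B\times\mc^m)$. This set is bounded, and $h$ is $C^2$ by the same lemma. Moreover $G$ is pseudoconvex: this is clear if $\Omega$ is pseudoconvex, and follows from \eqref{eq:exh} with $\epsilon=0$ if $\rho$ is plurisubharmonic.

The points $z\in\Omega_0$ such that the complex Hessian of $\varphi$ is positive definite at $(0,z)$ form a nonempty $T$-invariant open set. Choose a smooth $T$-invariant function $\theta(z)\geq0$, not identically zero, with compact support $K$ in this set. Shrink $B$ so that $\overline B\times K\subset\Omega$ and the Hessian is positive definite on $\overline B\times K$. For small $\epsilon>0$, the weight $\varphi-\epsilon|t|^2\theta(z)$ is then plurisubharmonic on $G$. Its metric
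$$g_t(f,f')=h_t(f,f')+\int_K\big(e^{\epsilon|t|^2\theta}-1\big)f\overline{f'}e^{-\varphi_t}d\lambda_z$$
is $C^2$, and the added term equals $\epsilon|t|^2\int_K\theta f\overline{f'}e^{-\varphi_0}d\lambda_z+o(|t|^2)$. By Lemmas \ref{lem:compare} and \ref{lem:semi},
$$\Theta^h_0(u)\geq\epsilon\sum_j\int_K\theta\,|u_j|^2e^{-\varphi_0}d\lambda_z>0$$
for every nonzero $u\in V^n$. \qed

\end{document}
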